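\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\BV}{{\mathbb V}ar}

\begin{document}

\title{A short proof of the normal approximation for Poisson hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
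Last and Molchanov bounded the Wasserstein distance between the normalised
error of a Poisson hull estimator and the standard normal law by a sum of
four terms. We give a short direct proof of their theorem, without Malliavin
calculus or iterated differences. Inserting a point into the process changes
the error by the contribution of that point and by a martingale difference,
which drops out of Stein's expansion to first order. The resulting bound is
smaller than the original one and needs none of its additional integrability
conditions. The spatial strong Markov property and the variance formula are
proved on the way, and the rate for integrals of H\"older functions follows
in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The convex hull of a Poisson sample from a convex body misses part of the
body. Baldin and Rei{\ss} \cite{BR} showed that the missing volume is
compensated, on average, by the number of vertices divided by the intensity.
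Estimators of the same kind for functionals of a boundary curve appear in
\cite{RS,RW}. Last and Molchanov \cite{LM} placed these constructions in one
axiomatic framework. They proved a spatial strong Markov property, identified
the estimation error as a Kabanov--Skorohod integral, and found its variance.
Their general theory culminates in a quantitative central limit theorem,
\cite[Theorem~7.1]{LM}, which is the subject of this paper.

The only proof of that theorem known to us has two parts. The first is the
bound of Last, Molchanov and Schulte \cite{LMS} for general
Kabanov--Skorohod integrals. It uses chaos expansions, a commutation rule and
repeated integration by parts, and it assumes integrability of differences up
to order three. The second part, in the supplement to \cite{LM}, reduces this
bound to the hull setting by a case analysis of products of indicators. We
replace both parts by one conditioning argument.

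The idea is easiest to see for convex hulls. Let $\eta$ be a unit intensity
Poisson process in a convex body, and let $V$ be the volume missed by its
convex hull. The error $W$ of the volume estimator is the number of points of
$\eta$ outside the interior of the hull, minus $V$. Now enlarge the hull by a
fixed point $x$, and define $V_x$ and $W_x$ in the same way from the enlarged
hull, still counting only the points of $\eta$. The enlarged hull hides more
of $\eta$, and $W_x$ turns out to be the conditional expectation of $W$ given
this hull. Hence $W-W_x$ is orthogonal to all functions of the enlarged hull,
and
\begin{displaymath}
  \BE(W-W_x)^2=\BE[V-V_x].
\end{displaymath}
These two facts suffice to control the Taylor expansion in Stein's method.
With $\sigma^2:=\BV W$ and a standard normal $N$, the outcome is
\begin{displaymath}
  d_W(W/\sigma,N)\le \frac{4}{\sigma^2}
  \Big(\int\BE(V-V_x)^2\,dx\Big)^{1/2}+\frac1\sigma,
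\end{displaymath}
where the integral is over the body. The same argument works for every hull
operator.

Several ingredients are borrowed. We begin the Stein argument with an
integration by parts, as in \cite{PSTU,Torrisi,LMS}, and we bound the
fluctuations of $V$ by the Poincar\'e inequality, as in \cite{LMS}. Removing
linear terms by conditioning is familiar from martingale central limit
theorems, see, e.g., \cite{Roellin}, and martingales indexed by sets were
applied to convex hulls in \cite{BR}. What appears to be new is the use of the
pair $(W_x,W)$ as a martingale within Stein's method. The Markov property goes
back to \cite{Zuyev,LPY}. It was recently proved for all stopping sets,
without finiteness assumptions, in \cite[Theorem~2.2]{LM26} and
\cite[Theorem~1.4]{Khezeli}, by applying the multivariate Mecke equation
outside the stopping set. Our proof of it is a one-point version of that
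argument.

The paper is arranged as follows. Section~\ref{sec:hull} derives from the
axioms the three properties of hulls that we need. Section~\ref{sec:markov}
proves the Markov property, including all of \cite[Theorem~3.2]{LM}.
Section~\ref{sec:estimator} obtains the error representation and the variance
formula \cite[Lemma~4.4 and Theorem~5.1]{LM}, together with the martingale
step. The main result is Theorem~\ref{t:main} in Section~\ref{sec:normal}.
Section~\ref{sec:holder} applies it to H\"older functions and recovers
\cite[Theorem~8.14]{LM}. We do not discuss the higher order statistics of
\cite[Section~6]{LM}. No result of \cite{LM} or \cite{LMS} is used in the
proofs. Apart from basic facts on point processes, we quote only the Mecke
equation \eqref{e:mecke}, the Poincar\'e inequality \eqref{e:poincare} and
Stein's bound \eqref{e:stein}.

\section{The hull operator}
\label{sec:hull}

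We work in the setting of \cite{LM}. Thus $(\BX,\cX)$ is a Borel space with a
localising ring $\cX_0$, and $\bN$ is the Borel space of measures on $\BX$
that are finite and integer-valued on $\cX_0$, see \cite{Kallenberg}. Each
$\mu\in\bN$ is a countable sum of Dirac measures, and $x\in\mu$ means
$\mu(\{x\})>0$. For a measure $\nu$ we write $\nu_B$ for its restriction to
$B$ and $\nu(u)$ for $\int u\,d\nu$.

A \emph{generator} is a measurable map $\partial\colon\bN\to\bN$ such that,
for all $\mu,\mu',\psi\in\bN$,
\begin{enumerate}
\item[(H1)] $\partial\mu\le\mu$;
\item[(H2)] $x\in\partial\mu$ implies
  $\partial(\mu+\delta_x)=\partial\mu+\delta_x$;
\item[(H3)] $\partial\mu\le\mu'\le\mu$ implies $\partial\mu'=\partial\mu$;
\item[(H4)] $\mu'\le\mu$ and $\partial\mu'=\partial\mu$ imply
  $\partial(\mu'+\psi)=\partial(\mu+\psi)$.
\end{enumerate}
The \emph{hull} of $\mu$ and the indicator of its complement are
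\begin{displaymath}
  [\mu]:=\{x\in\BX:\partial(\mu+\delta_x)=\partial\mu\},\qquad
  H_x(\mu):=\I\{x\notin[\mu]\}.
\end{displaymath}
Put $\bH_x:=1-H_x$. The map $(x,\mu)\mapsto H_x(\mu)$ is measurable, because
the diagonal of $\bN^2$ is measurable. The next facts are in
\cite[Section~2.1]{LM}; we include the proof.

\begin{lemma}\label{l:hull}
For all $\mu,\psi\in\bN$ and $x\in\BX$,
\begin{enumerate}
\item[(i)] $\partial(\mu+\psi)=\partial(\partial\mu+\psi)$ and
  $[\partial\mu]=[\mu]\subset[\mu+\psi]$;
\item[(ii)] $\partial\mu=\mu_{[\mu]^c}$;
\item[(iii)] $H_x(\mu+\delta_x)=H_x(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (H3), $\partial\partial\mu=\partial\mu$, so (H4) gives the first
identity. Taking $\psi=\delta_x$ in it yields $[\partial\mu]=[\mu]$. For
$x\in[\mu]$, (H4) applied to $\mu\le\mu+\delta_x$ gives $x\in[\mu+\psi]$.

(ii) The points of $\partial\mu$ lie outside $[\mu]$ by (H2). The points of
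$\mu-\partial\mu$ lie in $[\partial\mu]=[\mu]$ by (H3).

(iii) If $x\in[\mu+\delta_x]$, then $\partial(\mu+\delta_x)\le\mu$ by (ii), so
$\partial\mu=\partial(\mu+\delta_x)$ by (H3), that is, $x\in[\mu]$. The
converse is part of (i).
\end{proof}

\section{Spatial strong Markov property}
\label{sec:markov}

Let $\eta$ be a Poisson process whose intensity measure $\lambda$ is finite on
$\cX_0$, and let $\Pi_\lambda$ be its law. For $\bx\in\BX^n$ put
$\delta_\bx:=\delta_{x_1}+\cdots+\delta_{x_n}$. The Mecke equation
\cite[Theorem~4.4]{LP} states that
\begin{equation}\label{e:mecke}
  \BE\int h(\bx,\eta)\,\eta^{(n)}(d\bx)
  =\int\BE h(\bx,\eta+\delta_\bx)\,\lambda^n(d\bx)
\end{equation}
for measurable $h\ge0$, where $\eta^{(n)}$ is the $n$-th factorial measure and
$\eta^{(1)}=\eta$. It extends to signed $h$ whenever the integrals converge
absolutely.

We state the Markov property in the presence of a deterministic configuration
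$\psi$, since both $\psi=0$ and $\psi=\delta_x$ will be needed. The generator
may have infinitely many points.

\begin{theorem}\label{t:markov}
Fix $\psi\in\bN$, and put $\zeta:=\partial(\eta+\psi)$ and
$\xi:=\eta_{[\eta+\psi]}=\eta_{[\zeta]}$. Then
\begin{displaymath}
  \BP(\xi\in\cdot\mid\zeta)=\Pi_{\lambda_{[\zeta]}}\quad\text{a.s.}
\end{displaymath}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:hull}(iii), $x\in[\eta+\psi+\delta_x]$ if and only if
$x\in[\zeta]$. In that case, adding $x$ to $\eta$ leaves $\zeta$ unchanged and
adds $x$ to $\xi$. Thus \eqref{e:mecke} with $n=1$ gives
\begin{equation}\label{e:condmecke}
  \BE\int h(x,\zeta,\xi)\,\xi(dx)
  =\BE\int_{[\zeta]}h(x,\zeta,\xi+\delta_x)\,\lambda(dx),\qquad h\ge0.
\end{equation}
It remains to repeat the classical argument that this equation characterises
the Poisson law \cite{Mecke}. Let $A\in\sigma(\zeta)$, let $u\ge0$ be bounded,
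measurable and zero outside some $B\in\cX_0$, and set
\begin{displaymath}
  Y_s:=\I_A\exp\big[-s\xi(u)+\lambda_{[\zeta]}(1-e^{-su})\big],\qquad s\ge0.
\end{displaymath}
The derivative $Y_s\big(\lambda_{[\zeta]}(ue^{-su})-\xi(u)\big)$ is dominated
by $e^{\lambda(B)}(\lambda(u)+\eta(u))$ and has mean zero by
\eqref{e:condmecke}. Hence $\BE Y_1=\BE Y_0=\BP(A)$ for every $A$, so that
\begin{displaymath}
  \BE\big[e^{-\xi(u)}\mid\zeta\big]
  =\exp\big[-\lambda_{[\zeta]}(1-e^{-u})\big].
\end{displaymath}
This extends to all measurable $u\ge0$ by monotone convergence, and the
Laplace functional determines the law \cite[Proposition~2.10]{LP}.
\end{proof}

The case $\psi=0$ contains the second assertion of \cite[Theorem~3.2]{LM}. The
first assertion is not needed below, but it follows quickly by the method of
\cite[Appendix~A]{LPY}. Let
$C_n:=\{\bx\in\BX^n:\partial\delta_\bx=\delta_\bx\}$.

\begin{proposition}
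For $n\in\N$ and measurable $h\colon\bN^2\to[0,\infty)$,
\begin{displaymath}
  \BE\big[\I\{\partial\eta(\BX)=n\}h(\partial\eta,\eta_{[\eta]})\big]
  =\frac1{n!}\int_{C_n}e^{-\lambda([\delta_\bx]^c)}\,
  \BE h(\delta_\bx,\eta_{[\delta_\bx]})\,\lambda^n(d\bx).
\end{displaymath}
\end{proposition}
\begin{proof}
As $\partial\eta$ is a restriction of $\eta$, the set
$\{\bx:\delta_\bx=\partial\eta\}$ has $\eta^{(n)}$-measure
$n!\,\I\{\partial\eta(\BX)=n\}$. By \eqref{e:mecke}, the left-hand side equals
\begin{displaymath}
  \frac1{n!}\int\BE\big[\I\{\partial(\eta+\delta_\bx)=\delta_\bx\}
  h(\delta_\bx,\eta)\big]\,\lambda^n(d\bx).
\end{displaymath}
If $\partial(\eta+\delta_\bx)=\delta_\bx$, then $\bx\in C_n$ and
$\eta([\delta_\bx]^c)=0$ by Lemma~\ref{l:hull}(i),(ii). Conversely, if
$\bx\in C_n$ and $\eta([\delta_\bx]^c)=0$, the same statements give
$\partial(\eta+\delta_\bx)\le\delta_\bx$, and (H3) forces equality. Finally,
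the restrictions of $\eta$ to $[\delta_\bx]$ and to its complement are
independent.
\end{proof}

\section{Poisson hull estimator and its variance}
\label{sec:estimator}

For $f\in L^1(\lambda)$, the \emph{Poisson hull estimator} of $F:=\lambda(f)$
is $\hat F:=\BE[\eta(f)\mid\partial\eta]$. For finite $\psi\in\bN$ define
\begin{displaymath}
  W_\psi:=\int f(y)H_y(\eta+\psi)\,(\eta-\lambda)(dy),\qquad
  V_\psi:=\int f(y)^2H_y(\eta+\psi)\,\lambda(dy).
\end{displaymath}
We write $W,V$ if $\psi=0$, and $W_x,V_x$ if $\psi=\delta_x$.

\begin{proposition}\label{p:error}
We have $W_\psi=\BE[\eta(f)-F\mid\partial(\eta+\psi)]$ a.s. If also
$f\in L^2(\lambda)$, then $\BE W_\psi^2=\BE V_\psi$.
\end{proposition}
\begin{proof}
Take $\zeta$ and $\xi$ as in Theorem~\ref{t:markov}. By Lemma~\ref{l:hull}(ii),
$\eta_{[\zeta]^c}=\zeta-\psi_{[\zeta]^c}$, so $W_\psi$ is a function of
$\zeta$. Moreover,
\begin{displaymath}
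  \eta(f)-F=W_\psi+\big(\xi(f)-\lambda_{[\zeta]}(f)\big).
\end{displaymath}
By Theorem~\ref{t:markov}, the term in parentheses has conditional mean zero
given $\zeta$. If $f\in L^2(\lambda)$, its conditional variance is
$\lambda_{[\zeta]}(f^2)=\lambda(f^2)-V_\psi$. Since
$\BV\eta(f)=\lambda(f^2)$, the second claim follows.
\end{proof}

For $\psi=0$ we obtain
\begin{equation}\label{e:variance}
  \hat F-F=W,\qquad \BV\hat F=\BE V=\int f(x)^2\,\BE H_x(\eta)\,\lambda(dx).
\end{equation}
By Lemma~\ref{l:hull}(iii), $H_y(\eta)=H_y(\eta-\delta_y)$ for $y\in\eta$, so
$W$ is the pathwise Kabanov--Skorohod integral of $fH$. Comparing $\psi=0$
with $\psi=\delta_x$ gives the martingale step.

\begin{lemma}\label{l:step}
Let $f\in L^1(\lambda)\cap L^2(\lambda)$ and $x\in\BX$. Put $\Delta_x:=W-W_x$
and $\cF_x:=\sigma(\partial(\eta+\delta_x))$. Then $H_x(\eta)$ and $W_x$ are
$\cF_x$-measurable, and
\begin{displaymath}
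  \BE[\Delta_x\mid\cF_x]=0,\qquad \BE\Delta_x^2=\BE[V-V_x].
\end{displaymath}
\end{lemma}
\begin{proof}
Lemma~\ref{l:hull} gives $H_x(\eta)=H_x(\partial(\eta+\delta_x))$ and
$\partial(\eta+\delta_x)=\partial(\partial\eta+\delta_x)$. The latter shows
that $\cF_x\subset\sigma(\partial\eta)$. By Proposition~\ref{p:error} and the
tower property, $W_x=\BE[W\mid\cF_x]$. Therefore
$\BE\Delta_x^2=\BE W^2-\BE W_x^2=\BE[V-V_x]$.
\end{proof}

\section{Normal approximation}
\label{sec:normal}

Let $\eta_t$ be a Poisson process with intensity measure $t\lambda$, $t>0$.
Denote by $\hat F_t$ the hull estimator of $tF$ based on $\eta_t$, and put
$\sigma_t^2:=\BV\hat F_t$. The indicator that inserting $x$ brings $y$ into
the hull is
\begin{displaymath}
  J_t(x,y):=H_y(\eta_t)\bH_y(\eta_t+\delta_x)
  =H_y(\eta_t)-H_y(\eta_t+\delta_x),
\end{displaymath}
where the equality holds by Lemma~\ref{l:hull}(i). Define
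\begin{align*}
  T_1(t)&:=t^{3/2}\sigma_t^{-2}\Big(\int f(x)^2f(y)^2\,
    \BE\big[J_t(z,x)J_t(z,y)\big]\,\lambda^3(d(x,y,z))\Big)^{1/2},\\
  T_3(t)&:=t\sigma_t^{-3}\int|f(x)|^3\,\BE H_x(\eta_t)\,\lambda(dx),\\
  T_4^*(t)&:=3t^2\sigma_t^{-3}\int|f(x)|f(y)^2\,\BE J_t(x,y)\,\lambda^2(d(x,y)).
\end{align*}
Let $d_W(X,N)$ be the supremum of $|\BE h(X)-\BE h(N)|$ over $1$-Lipschitz
functions $h$, where $N$ is standard normal.

\begin{theorem}\label{t:main}
Let $\partial$ be a generator, let $f\in L^1(\lambda)\cap L^2(\lambda)$, and
let $t>0$ satisfy $\sigma_t>0$. Then
\begin{equation}\label{e:main}
  d_W\Big(\frac{\hat F_t-tF}{\sigma_t},N\Big)
  \le T_1(t)+T_3(t)+T_4^*(t)\le 4T_1(t)+T_3(t).
\end{equation}
\end{theorem}

\begin{remark}
The bound in \cite[Theorem~7.1]{LM} is $T_1+T_3+T_4+T_5$. There $T_1$ and
$T_3$ are as above,
\begin{displaymath}
  T_4(t)=T_4^*(t)+2t^2\sigma_t^{-3}\int f(x)^2|f(y)|\,\BE J_t(x,y)
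  \,\lambda^2(d(x,y)),
\end{displaymath}
and $T_5$ is a nonnegative triple integral. So the first inequality in
\eqref{e:main} implies that theorem with the same constants. Its integrability
conditions (7.1)--(7.3) are not required, nor is any assumption securing the
Markov property.
\end{remark}

We use two standard inequalities. The Poincar\'e inequality
\cite[Theorem~18.7]{LP} says that, for square integrable $G(\eta)$,
\begin{equation}\label{e:poincare}
  \BV G(\eta)\le\int\BE\big(G(\eta+\delta_x)-G(\eta)\big)^2\,\lambda(dx).
\end{equation}
Stein's bound \cite[Lemma~2.4]{CGS} says that, for integrable $X$,
\begin{equation}\label{e:stein}
  d_W(X,N)\le\sup_g\big|\BE[g'(X)-Xg(X)]\big|,
\end{equation}
where $g$ ranges over the bounded differentiable functions such that
$|g'|\le1$ and $g'$ is $2$-Lipschitz.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Replacing $\lambda$ by $t\lambda$ and $f$ by $f/\sigma_t$, we may assume
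$t=\sigma_t=1$. Then $\hat F-F=W$ and $\BE V=1$ by \eqref{e:variance}. Write
$H_x$ for $H_x(\eta)$. Since $V-V_x=\int f(y)^2J_1(x,y)\,\lambda(dy)$,
\begin{equation}\label{e:T}
  T_1^2=\int\BE(V-V_x)^2\,\lambda(dx),\qquad
  T_4^*=3\int|f(x)|\,\BE[V-V_x]\,\lambda(dx).
\end{equation}

Let $g$ be as in \eqref{e:stein}. By Lemma~\ref{l:hull}(iii), inserting $x$
into $\eta$ leaves $H_x$ unchanged and turns $W$ into $W_x+f(x)H_x$. As $g$ is
bounded and $f\in L^1(\lambda)$, the Mecke equation gives
\begin{displaymath}
  \BE[Wg(W)]=\int f(x)\,\BE\Big[H_x\big(g(W_x+f(x))-g(W)\big)\Big]\,\lambda(dx).
\end{displaymath}
Subtracting $\BE[Vg'(W)]=\int f(x)^2\,\BE[H_xg'(W)]\,\lambda(dx)$, we get
\begin{equation}\label{e:ibp}
  \BE[Wg(W)-Vg'(W)]=\int f(x)\,\BE[H_xQ_x]\,\lambda(dx),
\end{equation}
where $Q_x:=g(W_x+f(x))-g(W)-f(x)g'(W)$.

Fix $x$ and put $a:=f(x)$. Since $W_x=W-\Delta_x$, Taylor's formula yields
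\begin{align*}
  |Q_x+\Delta_xg'(W_x)|
  &\le\big|g(W+a-\Delta_x)-g(W)-(a-\Delta_x)g'(W)\big|
    +|\Delta_x|\,|g'(W_x)-g'(W)|\\
  &\le(a-\Delta_x)^2+2\Delta_x^2=a^2-2a\Delta_x+3\Delta_x^2 .
\end{align*}
Multiply by $H_x$ and take expectations. By Lemma~\ref{l:step}, both
$H_x\Delta_xg'(W_x)$ and $H_x\Delta_x$ have mean zero, and hence
\begin{displaymath}
  \big|\BE[H_xQ_x]\big|\le f(x)^2\,\BE H_x+3\,\BE[V-V_x].
\end{displaymath}
By \eqref{e:T}, the absolute value of \eqref{e:ibp} is thus at most
$T_3+T_4^*$. Furthermore, by \eqref{e:poincare} and \eqref{e:T},
\begin{displaymath}
  \big|\BE[(1-V)g'(W)]\big|\le(\BV V)^{1/2}\le T_1 .
\end{displaymath}
Adding these two estimates and using \eqref{e:stein} proves the first
inequality in \eqref{e:main}.

If $H_x=0$, then $[\eta+\delta_x]=[\eta]$ and $V_x=V$. So the
Cauchy--Schwarz inequality gives
\begin{displaymath}
  T_4^*=3\,\BE\int|f(x)|H_x\,(V-V_x)\,\lambda(dx)
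  \le3(\BE V)^{1/2}\,T_1=3T_1,
\end{displaymath}
which is the second inequality.
\end{proof}

\section{Integrals of H\"older functions}
\label{sec:holder}

We now treat the model of \cite[Section~8.3]{LM}. Let $\beta\in(0,1]$ and
$0\le R'<R$, and let $\phi\colon\R^d\to\R$ satisfy
$|\phi(s)-\phi(r)|\le R'\|s-r\|^\beta$. Take
$\BX:=\{(s,u)\in\R^d\times\R:u\le\phi(s)\}$, with the ring of bounded Borel
sets and Lebesgue measure $\lambda$. The point $x=(s,u)$ represents the
function $g_x:=u-R\|s-\cdot\|^\beta$ and has \emph{depth} $a(x):=\phi(s)-u$.

Write $x\preceq y$ if $g_x\le g_y$, and $x\prec y$ if moreover $x\ne y$. For
$y=(r,v)$, the triangle inequality for $\|\cdot\|^\beta$ shows that
$x\preceq y$ is equivalent to $R\|s-r\|^\beta\le v-u$. Consequently,
\begin{equation}\label{e:cones}
  (R+R')\|s-r\|^\beta\le a(x)-a(y)\ \Longrightarrow\ x\preceq y
  \ \Longrightarrow\ (R-R')\|s-r\|^\beta\le a(x)-a(y).
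\end{equation}
Thus $U_x:=\{y\in\BX:x\prec y\}$ is bounded. With $\alpha:=1+d/\beta$,
integration of \eqref{e:cones} gives constants $c_1,c_2>0$ such that
\begin{equation}\label{e:volume}
  c_1a(x)^\alpha\le\lambda(U_x)\le c_2a(x)^\alpha,\qquad x\in\BX.
\end{equation}

Let $\partial\mu$ be the restriction of $\mu$ to its maximal points, that is,
to $\{x:\mu(U_x)=0\}$. These are the points that contribute to
$\sup_{x\in\mu}g_x$, as in \cite{LM}. Properties (H1) and (H2) are clear.
Since $U_x$ is bounded, each point of $\mu-\partial\mu$ lies strictly below a
point of $\partial\mu$. Adding points strictly below existing ones does not
change the generator, and (H3) and (H4) follow. We have
$H_x(\mu)=\I\{\mu(U_x)=0\}$, so that
\begin{displaymath}
  p(x):=\BE H_x(\eta_t)=e^{-t\lambda(U_x)},\qquad
  J_t(z,x)=H_x(\eta_t)\I\{x\prec z\}.
\end{displaymath}
For $a>0$ put $f_i(a):=\int|f(s,\phi(s)-a)|^i\,ds$. The next result contains
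\cite[Theorem~8.14]{LM}, without the polynomial growth conditions imposed
there.

\begin{theorem}
Let $f\in L^1(\lambda)\cap L^2(\lambda)$ and $\gamma\in(0,1]$. Suppose that
\begin{displaymath}
  \liminf_{a\downarrow0}a^{1-\gamma}f_2(a)>0,\qquad
  \limsup_{a\downarrow0}a^{1-\gamma}f_4(a)<\infty .
\end{displaymath}
Then there is a $C<\infty$ such that
\begin{displaymath}
  d_W\big(\sigma_t^{-1}(\hat F_t-tF),N\big)
  \le Ct^{-(1-\gamma\beta/(d+\beta))/2},\qquad t\ge1.
\end{displaymath}
\end{theorem}
\begin{proof}
Below, $c$ and $C$ are positive constants not depending on $t\ge1$. Put
$v_t:=t^{1-\gamma/\alpha}$, so that the claimed bound is $Cv_t^{-1/2}$. Choose
$\eps>0$ with $f_2(a)\ge ca^{\gamma-1}$ and $f_4(a)\le Ca^{\gamma-1}$ on
$(0,\eps]$. Keeping only depths up to $\eps t^{-1/\alpha}$ in
\eqref{e:variance} and using \eqref{e:volume}, we obtain $\sigma_t^2\ge cv_t$.

Suppose first that $f$ vanishes at depths greater than $\eps$. Then
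\begin{displaymath}
  M_t:=t\lambda(f^4p^{1/4})
  \le Ct\int_0^\infty a^{\gamma-1}e^{-c_1ta^\alpha/4}\,da\le Cv_t ,
\end{displaymath}
and $T_3(t)\le\sigma_t^{-2}M_t^{1/2}$ by the Cauchy--Schwarz inequality. By
\eqref{e:cones} and \eqref{e:volume}, for all $z\in\BX$,
\begin{displaymath}
  t\int_{x\prec z}p(x)^{1/2}\,\lambda(dx)
  \le Ct\int_0^\infty a^{\alpha-1}e^{-c_1ta^\alpha/2}\,da\le C .
\end{displaymath}
Since $\BE[H_x(\eta_t)H_y(\eta_t)]\le(p(x)p(y))^{1/2}$, another application of
the Cauchy--Schwarz inequality gives
\begin{align*}
  \sigma_t^4T_1(t)^2
  &\le t^3\int\Big(\int_{x\prec z}f(x)^2p(x)^{1/2}\,\lambda(dx)\Big)^2\lambda(dz)\\
  &\le Ct^2\int f(x)^4p(x)^{1/2}\lambda(U_x)\,\lambda(dx)\le CM_t ,
\end{align*}
where the last step uses $t\lambda(U_x)p(x)^{1/4}\le2$. Hence
$4T_1(t)+T_3(t)\le Cv_t^{-1/2}$, and Theorem~\ref{t:main} applies.

In general, split $f$ into its parts at depths at most $\eps$ and greater than
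$\eps$. Let $W',W''$ be the corresponding estimation errors and
$\sigma',\sigma''$ their standard deviations. By \eqref{e:variance},
$\sigma_t^2=(\sigma')^2+(\sigma'')^2$ and
$(\sigma'')^2\le te^{-c_1t\eps^\alpha}\lambda(f^2)\le C$. Therefore
\begin{displaymath}
  \BE\Big|\frac{W'+W''}{\sigma_t}-\frac{W'}{\sigma'}\Big|
  \le\frac{\sigma''+(\sigma_t-\sigma')}{\sigma_t}
  \le\frac{2\sigma''}{\sigma_t}\le Cv_t^{-1/2},
\end{displaymath}
and the first case applies to $W'/\sigma'$.
\end{proof}

\end{document}
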